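# A short proof of the simulation theorem for independent extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chew and Peitl proved that Frege with independent extension and universal reduction p-simulates six proof systems for QBF and DQBF. We give a shorter, self-contained proof. The rules based on resolution paths all follow from one lemma about overwriting one assignment by another, which is checked on pairs of literals. The simulation of the sequent calculus G needs no Herbrand functions. We assume only routine facts about Frege proofs.

## 1. Introduction

Write IF for the system IndExtFrege+∀red, defined in Section 2.

**Theorem (Chew and Peitl [1]).** *IF p-simulates DQBF-IR-calc, Fork Resolution, DQRAT, IR($\mathcal D^{\rm rrs}$)-calc, QRAT and G. For QRAT and G this also holds on true QBFs, where an IF proof of $\Pi\varphi$ is a refutation of its dual $\bar\Pi\,\neg\varphi$.*

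**Previous work.** The only proof of the whole theorem that I know is in the arXiv version of [1]. It builds on Chew and Heule's simulation of QRAT by G [3]. The follow-up paper [2] adds a stronger dependency scheme and relies on the simulations of [1]. The proof in [1] has three long parts.

- Extended universal reduction uses two successive substitutions, four types of clauses, and a second resolution-path closure.
- The scheme $\mathcal D^{\rm rrs}$ uses a separate four-case argument that leaves extra universal literals in clauses. Removing them requires analysing paths in the modified formula and invoking the first part again.
- For G, the translated end-sequent is turned into a refutation by encoding Herbrand functions, proving two unfolding lemmas, and eliminating the functions one by one.

**What is new.** The contribution is a simpler proof of the same theorem.

- Lemma 3 replaces the first two parts. Each of the two rules becomes one explicit substitution, verified in a few lines.
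- Lemma 5 replaces the third part. It applies the quantifier rules, which have to be simulated anyway, from the matrix outwards.
- Lemma 5 also handles QRAT on true formulas directly, so the theorem of [3] is no longer needed.

**Borrowed ideas.** Section 3, the witness for the fork rule, and the translation of QBFs with its substitution lemma follow [1]. The witness for existential RAT goes back to [4]. Combining two values of a variable by ∧ or ∨ according to reachability appears in [1, 3]. Repairing the two halves of a model in turn is an idea from semantic soundness proofs for dependency schemes [6, 10]. Everything we use from these sources is proved below.

## 2. The system and its derived rules

A DQBF has universal variables, existential variables $x$ with dependency sets $D_x$ of universal variables, and a propositional matrix. In a prenex QBF, $D_x$ consists of the universal variables to the left of $x$. For universal $u$ put $D_u=\{u\}$. For a formula $F$, let $D(F)$ be the union of $D_z$ over the variables $z$ of $F$. A *universal assignment* is a consistent conjunction of universal literals.

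An IF derivation starts from the conjuncts of the matrix. It may use the rules of a Frege system, add new variables to the prefix, and use two further rules.

- **Reduction.** From $F(u)$ infer $F(0)$ or $F(1)$, if $u$ is universal and no existential variable of $F$ depends on $u$.
- **Independent extension.** Infer $\alpha\to(v\leftrightarrow F)$. Here $\alpha$ is a universal assignment, $F$ is a conjunction or disjunction of literals, and $v$ is a fresh existential variable with $D_v=D(F)\setminus\operatorname{var}(\alpha)$.

A refutation derives $0$.

Below, "derive" means "derive in polynomial time". We freely use case distinctions, replacement of equivalent subformulas, and instances of constant-size tautologies. We write $\vdash_1\bot$ for refutation by unit propagation. If $\varphi\wedge\neg C\vdash_1\bot$, then Frege derives the clause $C$ from $\varphi$, by deriving $C\vee l$ for each propagated literal $l$ in turn.

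The extension rule can be used for an arbitrary formula $F$: first name $F$ gate by gate, with empty conditions. Write $F^\alpha$ for the resulting variable, introduced only once for each pair $F,\alpha$. Thus we have
$$\alpha\to(F^\alpha\leftrightarrow F),\qquad D(F^\alpha)=D(F)\setminus\operatorname{var}(\alpha).$$
For a universal variable $u$, put
$$\mathsf{All}_uF:=F^u\wedge F^{\bar u}.$$
This is a conjunction of just two variables, and $D(\mathsf{All}_uF)=D(F)\setminus\{u\}$.

**Lemma 1.** *IF has the following derived rules, for universal $u$.*

- *(Discharge) From $\alpha\to F$ derive $F$, if $\operatorname{var}(\alpha)\cap D(F)=\emptyset$. From $(u\leftrightarrow B)\to F$ derive $F$, if $u\notin D(B)\cup D(F)$.*
- *(Elim) Derive $\mathsf{All}_uF\to F$.*
- *(Intro) From $H\to F$ derive $H\to\mathsf{All}_uF$, if $u\notin D(H)$.*

*Proof.* For the first form of Discharge, reduce the variables of $\alpha$ to the values that satisfy it. For the second, reduce $u$ both ways to get $\neg B\to F$ and $B\to F$. Elim follows by cases on $u$. For Intro, discharge the conditions in $u\to(H\to F^u)$ and $\bar u\to(H\to F^{\bar u})$. ∎

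## 3. DQBF-IR-calc

This calculus [6] uses resolution on annotated variables $x^\alpha$, where $x$ is existential and $\alpha$ assigns part of $D_x$. We read $x^\alpha$ as the variable defined above. Resolution is then a Frege inference, and two rules remain.

*Axiom.* Take a matrix clause and the assignment $\tau$ falsifying exactly its universal literals. Delete these literals and replace each $x$ by $x^{\tau|D_x}$, obtaining $C'$.

The definitions give $\tau\to C'$. Since $D(C')$ avoids $\operatorname{var}(\tau)$, we discharge $\tau$.

*Instantiation by $\beta$.* In a clause $C$, replace each $x^\alpha$ by $x^{\alpha\wedge\delta}$, where $\delta$ is the restriction of $\beta$ to $D_x\setminus\operatorname{var}(\alpha)$. Call the result $C'$.

The definitions give
$$\alpha\to\bigl(\delta\to(x^\alpha\leftrightarrow x^{\alpha\wedge\delta})\bigr).$$
Discharge $\alpha$ in each such line. Together with $C$ this yields $\beta\to C'$, and we discharge $\beta$.

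We may omit unused literals from $\beta$. Then, if $w$ bounds the size of the clauses involved, including annotations, a step takes $O(w)$ resolutions and reductions on clauses of width $O(w)$. This is the same $O(w^2)$ cost per line as in [1].

## 4. Fork Resolution, QRAT, DQRAT and $\mathcal D^{\rm rrs}$

### 4.1 The rules

We regard these systems as rewriting a DQBF with a CNF matrix $\varphi$.

Given a universal literal $u$, let $S$ be the set of existential variables that depend on it. In statements about dependency sets we identify $u$ with its variable. A set $L$ of literals over $S$ is *closed* if

> whenever $p\in L$ and $\bar p\in K\in\varphi$, every $S$-literal of $K$ other than $\bar p$ belongs to $L$.

For $\chi\subseteq\varphi$, let $L(\chi)$ be the least closed set containing all $S$-literals of the clauses in $\chi$. This is the set of literals on resolution paths from $\chi$. It is computable in polynomial time.

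Consider the following five rules.

**R1 (basic steps).** Delete a clause. Add a resolvent, or a clause $C$ with $\varphi\wedge\neg C\vdash_1\bot$. Add a new variable or enlarge dependency sets. Drop a variable that is absent from the matrix and on which no existential variable depends.

**R2 (fork).** Given $C_1\vee C_2\in\varphi$, add $e\vee C_1$ and $\bar e\vee C_2$, where $e$ is a new existential variable with $D_e=D(C_1)\cap D(C_2)$.

**R3 (existential RAT).** Add a clause $C$ containing an existential literal $l$. For every $K\in\varphi$ containing $\bar l$, the step supplies a subclause $O_K\subseteq K\setminus\{\bar l\}$ with
$$\varphi\wedge\neg C\wedge\neg O_K\vdash_1\bot,\qquad D(O_K)\subseteq D(l).$$

**R4 (universal RAT along paths).** Let $C\vee u\in\varphi$, where $u$ is a universal literal whose variable does not occur in $C$. Put $L=L(\{C\vee u\})$, and call a clause *reached* if it contains the complement of a literal in $L$. Add $C$. For every reached $K\in\varphi$ containing $\bar u$, the step supplies a subclause $O_K\subseteq K$ with
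$$\varphi\wedge\neg C\wedge\neg O_K\vdash_1\bot,\qquad D(O_K)\subseteq D_x\setminus\{u\}\ \text{ for all }x\in S.$$

**R5 ($\mathcal D^{\rm rrs}$ for one variable $u$).** Put
$$L_0=L(\{K\in\varphi:u\in K\}),\qquad L_1=L(\{K\in\varphi:\bar u\in K\}).$$
Call $x\in S$ *spurious* if no literal $l\in\{x,\bar x\}$ has both $l\in L_1$ and $\bar l\in L_0$. This is the condition $(u,x)\notin\mathcal D^{\rm rrs}$ [9]. Remove $u$ from $D_x$ for every spurious $x$.

These rules cover Fork Resolution [7], QRAT [4] and DQRAT [5], as follows.

- In QRAT and DQRAT, $O_K$ is the *outer clause* of $K$ [1, Definition 1]. It satisfies the stated inclusions by definition. Thus QRATA and DQRAT$_\exists$ are instances of R3.
- R4, followed by deletion of $C\vee u$, is the combined reduction rule of [1]. QRATU and DQRAT$_\forall$ impose its condition on all clauses containing $\bar u$. Extended universal reduction requires that no reached clause contain $\bar u$. Ordinary universal reduction has $L=\emptyset$.
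- R5 changes neither the matrix nor the set $S$ of any other universal variable. So applying it to each universal variable in turn applies the whole scheme $\mathcal D^{\rm rrs}$. It also removes all dependencies on a variable absent from the matrix, which R1 can then drop.
- All remaining steps are instances of R1 or R2.

An IF derivation *contains a copy* of a DQBF $\Psi$ if, after an injective renaming, the variables of $\Psi$ occur in its prefix with the same types and dependency sets, and the conjuncts of the matrix of $\Psi$ have been derived.

**Proposition 2.** *If $\Psi'$ follows from $\Psi$ by one of R1–R5, then from a copy of $\Psi$ we can derive a copy of $\Psi'$, in time polynomial in $|\Psi|+|\Psi'|$.*

The costs of successive steps add up, and a copy containing the empty clause is a refutation. So Proposition 2 gives the simulations of Fork Resolution, DQRAT and refutational QRAT. An IR($\mathcal D^{\rm rrs}$)-calc refutation is a DQBF-IR-calc refutation of the formula obtained by applying $\mathcal D^{\rm rrs}$. Its simulation therefore follows from Proposition 2 and Section 3.

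We now prove the proposition. Identify $\Psi$ with its copy, and add any new universal variables to the prefix. It suffices to find a *witness*: a substitution $\sigma$ of formulas for the existential variables of $\Psi'$ such that

- $D(\sigma(x))\subseteq D'_x$, where $D'_x$ is the dependency set of $x$ in $\Psi'$;
- $\sigma(K)$ is derivable for each clause $K$ of $\Psi'$.

Indeed, we then introduce fresh variables
$$x'\leftrightarrow\Bigl(\sigma(x)\wedge\bigwedge_{v\in D'_x}(v\vee\bar v)\Bigr).$$
These have exactly the required dependency sets, and replacing each $\sigma(x)$ by $x'$ gives the copy. Substitutions below fix all variables not mentioned.

### 4.2 Witnesses for R1–R3

**R1.** Add any new variable to the prefix and use the identity.

**R2.** Let $D(C_2)\setminus D(C_1)=\{u_1,\dots,u_m\}$ and put
$$\sigma(e)=\mathsf{All}_{u_1}\cdots\mathsf{All}_{u_m}C_2.$$
Its dependency set is $D(C_1)\cap D(C_2)$. Repeated Elim gives $\sigma(e)\to C_2$. Repeated Intro turns $\neg C_1\to C_2$ into $\neg C_1\to\sigma(e)$.

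**R3.** Put $O=\bigwedge_K O_K$. The unit propagations give $C\vee O$. Substitute for the variable of $l$ so that
$$\sigma(l)=l\vee O.$$
The dependency condition holds. To derive the clauses, argue in Frege by cases on $O$.

If $O$ is false, then $\sigma$ changes no value, and $\varphi$ and $C$ hold. If $O$ is true, then $\sigma$ makes $l$ true and keeps every true literal other than $\bar l$ true. This satisfies $C$. It also satisfies each $K\in\varphi$, since $K$ has a true literal other than $\bar l$: when $\bar l\in K$, take one from $O_K$.

### 4.3 Overwriting

Fix $u$, $S$ and a closed set $L$. Let $a,b$ be substitutions for the variables in $S$. We define $c=b\triangleleft_L a$, which means: *start from $b$, and make true every literal of $L$ that is true under $a$.* Explicitly,
$$
c(x)=\begin{cases}
a(x)&\text{if }x\in L,\ \bar x\in L,\\
a(x)\vee b(x)&\text{if }x\in L,\ \bar x\notin L,\\
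a(x)\wedge b(x)&\text{if }x\notin L,\ \bar x\in L,\\
b(x)&\text{if }x\notin L,\ \bar x\notin L.
\end{cases}
$$
For every literal $l$, the following are instances of tautologies in at most two variables:
$$a(l)\to c(l)\quad\text{if $l\in L$ or $l$ is not an $S$-literal},\tag{1}$$
$$b(l)\to c(l)\quad\text{if }\bar l\notin L,\tag{2}$$
$$a(l)\wedge b(l)\to c(l).\tag{3}$$

**Lemma 3.** *For every subclause $K$ of a clause of $\varphi$, Frege derives $a(K)\wedge b(K)\to c(K)$.*

*Proof.* It suffices to derive $a(q)\wedge b(k)\to c(q)\vee c(k)$ for each pair $q,k\in K$. If $q=k$, use (3). If $\bar k\notin L$, use (2). Otherwise closure says that $q$ is in $L$ or is not an $S$-literal, so use (1). ∎

We apply the lemma to the substitutions
$$a_0(x)=x^{\bar u},\qquad a_1(x)=x^u\qquad(x\in S).$$
Let $K^\circ$ be $K$ with $u$ and $\bar u$ deleted. For $K\in\varphi$ we can derive
$$a_0(K^\circ)\ \text{ if }\bar u\notin K,\qquad a_1(K^\circ)\ \text{ if }u\notin K.\tag{4}$$
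For the first, $K$ gives $\bar u\to a_0(K^\circ)$, and we discharge $\bar u$. The second is symmetric.

### 4.4 Witness for R4

Put $O=\bigwedge_KO_K$. As before, we derive $C\vee O$. Let $c=\mathrm{id}\triangleleft_L a_0$, and for $x\in S$ put
$$\sigma(x)=(O\wedge c(x))\vee(\neg O\wedge x).$$
Then $D(\sigma(x))\subseteq D_x$. Argue in Frege by cases on $O$. If $O$ is false, then $\sigma$ changes no value, and $\varphi$ and $C$ hold.

Suppose $O$ is true, so $\sigma$ agrees with $c$. We have $a_0(C)$ by (4), and hence $c(C)$ by (1). For an unreached $K\in\varphi$, (2) gives $c(K)$.

For a reached $K$, we have $a_0(K^\circ)$. If $\bar u\notin K$, this is (4). Otherwise $O_K$ is true and $u\notin D(O_K)$, so $O_K$ is a true subclause of $K^\circ$ that $a_0$ leaves unchanged. Lemma 3 now gives $K^\circ\to c(K^\circ)$. Since $K$ holds and $c$ fixes $u$, we get $c(K)$.

### 4.5 Witness for R5

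Overwrite twice:
$$c_0=a_1\triangleleft_{L_0}a_0,\qquad c_1=c_0\triangleleft_{L_1}a_1.$$
Property (4) is preserved. That is, for $K\in\varphi$ we can derive
$$c_0(K^\circ)\ \text{ if }\bar u\notin K,\qquad c_1(K^\circ)\ \text{ if }u\notin K.\tag{5}$$
If $K$ contains neither $u$ nor $\bar u$, use (4) and apply Lemma 3 twice. If it contains only $u$, all its $S$-literals lie in $L_0$, so (4) and (1) give $c_0(K^\circ)$. If it contains only $\bar u$, they give $c_1(K^\circ)$ in the same way.

For spurious $x$ we can also derive $c_0(x)\leftrightarrow c_1(x)$. It suffices to show $c_1(l)\to c_0(l)$ for both literals $l$ on $x$. Since $x$ is spurious, one of two cases applies.

- If $l\notin L_1$, then (2) gives $c_0(\bar l)\to c_1(\bar l)$.
- If $\bar l\notin L_0$, then (2) gives $a_1(l)\to c_0(l)$, while (3), applied to $\bar l$, gives $c_1(l)\to a_1(l)\vee c_0(l)$.

For $x\in S$ put
$$
\sigma(x)=\begin{cases}
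c_0(x)&\text{if $x$ is spurious},\\
(\bar u\wedge c_0(x))\vee(u\wedge c_1(x))&\text{otherwise.}
\end{cases}
$$
The dependency condition holds because $D(c_i(x))\subseteq D_x\setminus\{u\}$. Moreover, $\sigma$ provably agrees with $c_0$ when $u$ is false, and with $c_1$ when $u$ is true. In each case $\sigma(K)$ holds, either because the value of $u$ satisfies $K$ or by (5).

This proves Proposition 2. ∎

## 5. The calculus G, and true formulas

G [8] is the propositional sequent calculus with cut, applied to QBFs that may be non-prenex and have free variables. It has the quantifier rules
$$
\frac{A(B),\Gamma\vdash\Delta}{\forall xA,\Gamma\vdash\Delta},
\qquad
\frac{\Gamma\vdash\Delta,A(p)}{\Gamma\vdash\Delta,\forall xA},
$$
and their duals for $\exists$. Here $A(B)$ is the capture-free substitution of a QBF $B$ for $x$, and the variable $p$ is not free in the conclusion. Reading $\exists x$ as $\neg\forall x\neg$ reduces the dual rules to these two. G refutes a closed prenex QBF $\Phi$ by proving $\Phi\vdash$, and shows it true by proving $\vdash\Phi$.

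Reserve a set $X$ of fresh universal variables. Rename every bound occurrence of a variable, in the G proof and in $\Phi$, to that variable's own copy in $X$. Rename the free variables of the proof to fresh universal variables outside $X$. Every inference remains correct.

Call a variable $z$ of the IF derivation a *parameter* if $D_z\cap X=\emptyset$. Parameters may be existential. We consider QBFs over $X$ and the parameters in which only variables of $X$ are bound. Such a QBF is *proper* if all its free variables are parameters. Every formula in a sequent of the renamed proof is proper.

Translate each QBF $A$ into a propositional formula $[A]$ by keeping its atoms and connectives and putting
$$[\forall xA]=\mathsf{All}_x[A].$$
The required definitions have polynomial size. By induction, $D([A])$ is the union of $D_z$ over the free variables $z$ of $A$.

**Lemma 4.** *Let $\forall xA$ and $B$ be proper.*

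*(a) We can derive $[\forall xA]\to[A(B)]$.*

*(b) From $H\to[A(p)]$ we can derive $H\to[\forall xA]$, if $x\notin D(H)$ and $p$ is a universal parameter outside $D(H)\cup D([\forall xA])$.*

*Proof.* Let $E$ be $x\leftrightarrow[B]$. We first derive
$$E\to([F]\leftrightarrow[F(B)])\tag{6}$$
by induction on the subformulas $F$ of $A$. If $x$ is not free in $F$, the two sides are identical. Atoms and connectives are handled by Frege.

This leaves $F=\forall yF'$ with $y\ne x$. Here $y\notin D(E)$, because $B$ is proper. Elim and the induction hypothesis give $E\wedge[F]\to[F'(B)]$. Intro then gives $E\wedge[F]\to[F(B)]$. The converse is symmetric.

(a) Elim and (6) give $E\to([\forall xA]\to[A(B)])$. Since $B$, $\forall xA$ and $A(B)$ are proper, we can discharge $x$.

(b) The premise and (6), with $B=p$, give $(p\leftrightarrow x)\to(H\to[A])$. Discharge $p$ and apply Intro. ∎

Translate a sequent $\Gamma\vdash\Delta$ as $\bigwedge[\Gamma]\to\bigvee[\Delta]$. Axioms, structural rules, connective rules and cut become short Frege derivations. The quantifier rules follow from Lemma 4, with $H=\bigwedge[\Gamma]\wedge\neg\bigvee[\Delta]$ in (b). Its side conditions hold because the free variables of the proof are universal and $p$ is not free in the conclusion.

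Thus a G proof of $\Phi\vdash$ yields $\neg[\Phi]$, and a G proof of $\vdash\Phi$ yields $[\Phi]$. It remains to connect $[\Phi]$ with the input.

**Lemma 5.** *Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$ be closed. From a copy of $\Phi$ on variables outside $X$ we can derive $[\Phi]$. From such a copy of its dual we can derive $\neg[\Phi]$.*

*Proof.* The variables $z_1,\dots,z_n$ of the copy are parameters. Put
$$A_i=Q_{i+1}x_{i+1}\cdots Q_nx_n\ \varphi(z_1,\dots,z_i,x_{i+1},\dots,x_n).$$
A copy of $\Phi$ gives $[A_n]=\varphi(z_1,\dots,z_n)$. We pass from $[A_i]$ to $[A_{i-1}]$ as follows.

- If $z_i$ is existential, use the contrapositive of Lemma 4(a), with $B=z_i$.
- If $z_i$ is universal, use Lemma 4(b), with $p=z_i$ and $H=1$. This is allowed because none of $z_1,\dots,z_{i-1}$ depends on $z_i$.

We end with $[A_0]=[\Phi]$. A copy of the dual gives $\neg[A_n]$, and the same two steps pass from $\neg[A_i]$ to $\neg[A_{i-1}]$. ∎

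**Simulation of G.** If G proves $\Phi\vdash$, we derive $\neg[\Phi]$ from the proof and $[\Phi]$ from the input $\Phi$. If G proves $\vdash\Phi$, we derive $[\Phi]$ from the proof and $\neg[\Phi]$ from the input, which is now the dual of $\Phi$. Either way we obtain $0$.

**Simulation of QRAT on true formulas.** A QRAT satisfaction proof [4] transforms $\Phi$ into a formula with no clauses. It may add arbitrary clauses and insert or remove unused variables. It may delete a clause only if unit propagation or QRATA would allow that clause to be added back. Removing a universal literal is a special case: add the shorter clause, then delete the longer one.

Read backwards, such a proof derives $\Phi$ from an empty matrix by R1–R5. A copy of a formula with an empty matrix requires only fresh variables. So Proposition 2 yields a copy of $\Phi$ without using the input. Lemma 5 derives $[\Phi]$ from this copy and $\neg[\Phi]$ from the input, the dual of $\Phi$. Hence we derive $0$.

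This completes the proof of the theorem. ∎
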